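\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\res}{res}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}

\title{Reducibility and completeness of Euler sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explicit solutions of partial differential equations in the
plane which contain arbitrary functions of any number of
characteristic variables. Every linear expression of this kind has an
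essentially unique irreducible form, and after a normalization three
natural notions of reducibility agree. We find the exact dimension of
the kernel and show that the expression is the general solution of a
single equation precisely when this dimension is maximal. The count
extends to nonlinear expressions, and so does the reduction theory
when each variable carries one function.
\end{abstract}

\section{Introduction}

When the Laplace cascade of a hyperbolic equation terminates on both
sides, the general solution takes the form
\begin{equation}\label{two}
 u=\sum_{s=0}^{n_1}a_s(x,y)\varphi^{(s)}(x)
  +\sum_{s=0}^{n_2}b_s(x,y)\psi^{(s)}(y)
\end{equation}
(see \cite{Darboux}). For systems and for equations of higher order
\cite{LeRoux,Petren,Tsarev} there may be more than two characteristic
variables, and several arbitrary functions of each. Nonlinear
equations lead to formulas such as Liouville's solution of
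$u_{xy}=e^u$,
\begin{equation}\label{liouville}
 u=\ln\frac{2\varphi'(x)\psi'(y)}{(\varphi(x)+\psi(y))^2}.
\end{equation}
One wants to know when such a formula can be shortened, whether its
shortest form is unique, and when it is a general solution.

Ganzha \cite{Ganzha} treated the first two questions for linear
expressions in which all arbitrary functions depend on the
\emph{same} variable. For one function (an Euler integral) she proved
that three properties are equivalent: the order can be lowered, a
right factor can be split off, and there is a kernel. For several
functions (a multiintegral) she proved the equivalence of the last
two. She left the order aside there, since invertible substitutions
can raise it at will. In both cases she showed that the irreducible
form is unique. The full expression (\ref{two}), which motivated that
work, is not covered by it: the two halves can cancel, and it is not
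evident that the set of functions (\ref{two}) determines either half.
We consider the following general class.

\begin{definition}
Let $t_1,\dots,t_m$ be nonconstant, pairwise functionally independent
functions of $(x,y)$. An \emph{Euler sum} is an expression
\begin{equation}\label{sum}
 \J=\J_1+\dots+\J_m,\qquad
 \J_i=\sum_{j=1}^{p_i}L_{ij}\,\varphi_{ij}(t_i),
\end{equation}
where the $\varphi_{ij}$ are arbitrary functions and $L_{ij}$ is a
nonzero operator of order $n_{ij}$ in $D_i=d/dt_i$ with coefficients
depending on $(x,y)$. We put
$$
 \nu=\sum_{i,j}n_{ij},\qquad p=\sum_i p_i,\qquad e=\sum_{i<k}p_ip_k,
$$
and call $\nu$ the \emph{order} of the sum.
\end{definition}

Every Euler sum can be brought to a \emph{normal} form, and a sum with
all $p_i=1$ is already normal. In Section~2 we prove that for a normal
sum
\begin{equation}\label{main}
 \dim\Ker\J=\nu+\sum_{i<k}p_ip_k-\delta ,
\end{equation}
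where $\delta\ge0$ is read off from the symbols of the equations
satisfied by $\J$. Moreover $\delta=0$ if and only if $\J$ is the
general solution of one linear equation. As a consequence we describe
all strictly hyperbolic equations of order three whose general
solution is an Euler sum. In Section~3 we extend the equivalence and
uniqueness theorems of \cite{Ganzha} from $m=1$ to all $m$, and we
include reducibility of the order for any number of functions. In
Section~4 we carry (\ref{main}) over to nonlinear expressions, and we
prove the equivalence and uniqueness theorems for them when all
$p_i=1$.

Several special cases of (\ref{main}) have a history. If all $p_i=1$
and $L_{i1}=1$, the kernel consists of the abelian relations of the
web $t_1,\dots,t_m$ and of $m-1$ relations between constants. Then
$\delta\ge0$ is Bol's bound $(m-1)(m-2)/2$ for the rank of a web
\cite{BB}. Our proof develops the count of jets behind that bound;
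differential modules were used in this setting by H\'enaut
\cite{Henaut}. For $p_i=1$ and arbitrary operators, the equation
$\J=0$ appears in Pirio's treatment of Abel's elimination method
\cite{Pirio}. For $p=1$ the number $\delta$ is the complexity
introduced by Kruglikov \cite{Kruglikov}, who showed that Laplace
transformations decrease it. General solutions of the form (\ref{two})
were described by Darboux \cite{Darboux} in terms of $n_1+n_2+1$ pairs
$(\varphi,\psi)$ on which they vanish. For nonlinear Darboux
integrable equations, superfluous constants appear as parameters of
the Vessiot group \cite{AFV}. We know of no earlier form of
(\ref{main}) for general sums.

The $t_i$ and all coefficients belong to a differential field $K$ of
meromorphic functions on a domain in $\mathbb C^2$. For the algorithms
we need a zero test in $K$. Arbitrary functions are holomorphic germs
at a \emph{generic} point, that is, outside the zeros and poles of
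finitely many functions. For real analytic data the proofs in
Sections~2 and~3 apply equally to smooth arbitrary functions. When two
sums are compared, we identify functionally dependent variables and
use a common list $t_1,\dots,t_m$, allowing $p_i=0$.

\section{The kernel of an Euler sum}

\begin{definition}
The \emph{function stock} $Z(\J)$ is the set of all functions given by
(\ref{sum}). The \emph{kernel} $\Ker\J$ is the space of tuples
$(\varphi_{ij})$ for which (\ref{sum}) vanishes identically. The sum
is \emph{complete} if $Z(\J)$ is the space of all solutions of one
nontrivial linear partial differential equation.
\end{definition}

Put $X_i=(t_i)_x\partial_y-(t_i)_y\partial_x$, and choose a vector
field $Y_i$ with $Y_it_i=1$. Let $K_i=\{f\in K: X_if=0\}$. For
$f\in K_i$ we have $f_x=(Y_if)(t_i)_x$ and $f_y=(Y_if)(t_i)_y$, and
cross-differentiation gives $Y_if\in K_i$. Thus $D_i$ acts on $K_i$ as
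$Y_i$. We write $\R_i=K_i[D_i]$ and $\D=K[\partial_x,\partial_y]$, and
$\D_k$ for the operators of order at most $k$. By the Euclidean
algorithm, every submodule of $\R_i^q$ is free of rank at most $q$,
and rank is additive \cite{Jacobson}.

Let $\M_i$ be the vector space over $K$ whose basis consists of the
letters $\varphi_{ij}^{(s)}$, $1\le j\le p_i$, $s\ge0$. The chain rule
makes it a $\D$-module, with
$$
 X_i\varphi_{ij}^{(s)}=0,\qquad Y_i\varphi_{ij}^{(s)}=\varphi_{ij}^{(s+1)}.
$$
We regard $\J$ as an element of $\M=\bigoplus\M_i$ and put
$$
 I(\J)=\{A\in\D: A\J=0\},\qquad N(\J)=\dim_K\M/\D\J .
$$
The jets of the $\varphi_{ij}$ at a point are arbitrary, so $I(\J)$
consists of exactly the operators that annihilate $Z(\J)$.

A \emph{substitution} in a sum $\J'$ with arbitrary functions
$\psi_{ia}$ is a replacement
\begin{equation}\label{subst}
 \psi_{ia}=\sum_jR_{iaj}\varphi_{ij},\qquad R_{iaj}\in\R_i .
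\end{equation}
It is the same thing as a family of $\D$-homomorphisms
$\rho_i:\M_i'\to\M_i$. Indeed, a homomorphism may send the $\psi_{ia}$
to any elements annihilated by $X_i$, and these are the elements with
coefficients in $K_i$. We call a substitution injective or invertible
if all $\rho_i$ are.

\begin{definition}
Let $a_{ij}$ be the leading coefficient of $L_{ij}$. The sum $\J$ is
\emph{normal} if for each $i$ the functions $a_{i1},\dots,a_{ip_i}$
are linearly independent over $K_i$. Equivalently, the Wronskian
$\det(X_i^ba_{ij})$, $0\le b<p_i$, $1\le j\le p_i$, is nonzero.
\end{definition}

Normality is reached by the column reduction familiar for polynomial
matrices \cite{Forney}.

\begin{center}\textbf{Algorithm} $\mathbf{N}$\end{center}

Suppose that $\sum_jc_ja_{ij}=0$ with $c_j\in K_i$ not all zero. Among
the indices with $c_j\ne0$ choose $k$ with $n_{ik}$ maximal, and scale
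the relation so that $c_k=1$. For the other indices with $c_j\neq0$
replace $\varphi_{ij}$ by
$\varphi_{ij}+c_j\varphi_{ik}^{(n_{ik}-n_{ij})}$. This invertible
substitution changes only $L_{ik}$. It either lowers its order or
makes it zero, and in the latter case we delete $\varphi_{ik}$. After
finitely many steps we obtain a normal sum with the same $Z(\J)$ and
$I(\J)$.

\medskip

Let $S=K[\xi,\eta]$ be the graded ring of principal symbols. Denote
the symbols of $X_i,Y_i$ by $\xi_i,\eta_i$, and put
$\Pi=\prod_i\xi_i^{p_i}$. For a subspace $V\subset\D$, let $\sigma(V)$
be the span of the principal symbols $\sigma(A)$, $A\in V$.

\begin{proposition}\label{count}
If $\J$ is normal, then $\sigma(I(\J))=\Pi\,\mathfrak a$, where
$\mathfrak a\subset S$ is a homogeneous ideal of finite codimension
$\delta$, and
$$
 N(\J)+\delta=\nu+e .
$$
\end{proposition}

\begin{proof}
Give $\varphi_{ij}^{(s)}$ the weight $s-n_{ij}$. The letters of
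negative weight span a space $U$ of dimension $\nu$. We have
$$
 Y_i^aX_i^b\J_i=\sum_j(X_i^ba_{ij})\,\varphi_{ij}^{(n_{ij}+a)}
 +\text{terms of weight}<a .
$$
By normality, the elements $Y_i^aX_i^b\J_i$ with $1\le i\le m$,
$a\le c$, $b<p_i$ form a basis, modulo $U$, of the elements of weight
at most $c$.

Let $G_k$ be the span of $U$ and of the $Y_i^aX_i^b\J_i$ with $b<p_i$
and $a+b\le k$. These spaces exhaust $\M$, and $G_{-1}=U$. Sending
$Y_i^aX_i^b\J_i$ to $\eta_i^a\xi_i^b$, we identify $G_k/G_{k-1}$ with
the part of degree $k$ of $\bigoplus_iS/(\xi_i^{p_i})$. If $b\ge p_i$,
then $Y_i^aX_i^b\J_i$ has weight at most $a$, so it lies in
$G_{a+p_i-1}\subset G_{a+b-1}$. For each $i$ the monomials
$Y_i^aX_i^b$ with $a+b\le k$ form a basis of $\D_k$. Hence, if $A$ has
order $k$, then $A\J\in G_k$, and its class modulo $G_{k-1}$ is
$\chi(\sigma(A))$, where
$$
 \chi:S\longrightarrow\bigoplus_iS/(\xi_i^{p_i})
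$$
is the natural map.

The $\xi_i$ are pairwise coprime, so $\Ker\chi=\Pi S$. This already
gives $\sigma(I)\subset\Pi S$ for $I=I(\J)$, so that
$\sigma(I)=\Pi\mathfrak a$. The cokernel of $\chi$ has dimension
$$
 \sum_{k\ge0}\Big(\sum_i\min(k+1,p_i)-\min(k+1,p)\Big)
 =\binom p2-\sum_i\binom{p_i}2=e .
$$

Choose operators whose symbols form a basis of a graded complement of
$\Pi S$ in $S$, and let $\T$ be their span over $K$. Then
$\T\cap I=0$ and $\T\J\cap U=0$, and the leading parts of the elements
of $\T\J$ span $\chi(S)$. Therefore
$$
 \dim\M/\T\J=\nu+e .
$$
Symbols of elements of $I$ and of $\T$ cannot cancel, so
$\sigma(I+\T)=\sigma(I)\oplus\sigma(\T)$. Consequently
$$
 \dim\D\J/\T\J=\dim\D/(I+\T)=\dim\Pi S/\sigma(I)=\dim S/\mathfrak a .
$$
Comparing the last two formulas proves the Proposition.
\end{proof}

We call $\delta$ the \emph{defect} of $\J$. Since $\mathfrak a$ has
finite codimension, $\Pi$ is the greatest common divisor of
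$\sigma(I)$. Thus the ideal $I(\J)$ determines the numbers $p_i$ and
$\delta$ of a normal sum. Normality, $\delta$ and $N$ are determined
by ranks of matrices, and so do not change when $K$ is enlarged.

\begin{lemma}\label{solve}
Let $\J$ be normal. At a generic point, $Z(\J)$ is the space of all
germs annihilated by $I(\J)$, and $\dim\Ker\J=N(\J)$. An element of
$\M$ which vanishes on $\Ker\J$ belongs to $\D\J$.
\end{lemma}

\begin{proof}
Choose a column $w$ of $N$ letters forming a basis of $\M$ modulo
$\D\J$. Then
$$
 \varphi_{ij}=c_{ij}w+B_{ij}\J,\qquad
 \partial_xw=C_xw+B_x\J,\qquad \partial_yw=C_yw+B_y\J,
$$
where $c_{ij},C_x,C_y$ are matrices over $K$ and $B_{ij},B_x,B_y$ are
matrices over $\D$. Take a point where all coefficients are
holomorphic and all $dt_i\ne0$. Let $u$ be a germ annihilated by
$I(\J)$, and consider the system
\begin{equation}\label{frob}
 \partial_xv=C_xv+B_xu,\qquad \partial_yv=C_yv+B_yu .
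\end{equation}
The identity $\partial_y\partial_xw-\partial_x\partial_yw=0$ has the
form $Cw+B\J=0$. It forces $C=0$ and $B\J=0$, whence $Bu=0$. Thus
(\ref{frob}) is compatible. By the Frobenius theorem it has one
solution for each initial value in $\mathbb C^N$.

A solution $v$ defines a $\D$-homomorphism $h$ from $\M$ to
meromorphic germs by $h(w)=v$, $h(A\J)=Au$. The germs
$h(\varphi_{ij})=c_{ij}v+B_{ij}u$ are holomorphic and annihilated by
$X_i$. They are therefore functions of $t_i$, and the sum takes the
value $u$ on them. Conversely, every tuple on which the sum equals $u$
arises in this way from a unique $v$. This proves the first two
claims. For $u=0$ a fundamental matrix of (\ref{frob}) is invertible.
Hence no nonzero combination of the letters $w$ vanishes on the
kernel, which gives the last claim.
\end{proof}

By Algorithm $\mathbf N$ the first claim holds for every Euler sum, so
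\begin{equation}\label{dual}
 Z(\J)\subset Z(\J')\quad\Longleftrightarrow\quad I(\J')\subset I(\J).
\end{equation}

\begin{theorem}\label{kernel}
A normal Euler sum has a kernel of dimension $\nu+e-\delta$, and it
satisfies no linear equation of order less than $p$. The following are
equivalent:
\begin{itemize}
\item[(a)] the sum is complete;
\item[(b)] $\dim\Ker\J=\nu+e$;
\item[(c)] the sum satisfies a linear equation of order $p$.
\end{itemize}
In this case the equation has symbol $\Pi$ up to a factor, and $\J$ is
its general solution.
\end{theorem}

\begin{proof}
The first sentence follows from Proposition~\ref{count} and
Lemma~\ref{solve}. Both (b) and (c) say that $\mathfrak a=S$. If this
holds and $A\in I$ has symbol $\Pi$, then $\sigma(I)=\sigma(\D A)$.
Hence $I=\D A$, and Lemma~\ref{solve} gives (a).

Conversely, let $Z(\J)$ be the solution space of $Au=0$, $\ord A=k$.
After a linear change of coordinates, $\partial_x^k$ occurs in $A$.
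Write $B\in I$ as $CA+B'$, where $B'$ has degree less than $k$ in
$\partial_x$. Then $B'$ annihilates all solutions of $Au=0$. Their
Cauchy data are arbitrary by the Cauchy--Kovalevskaya theorem, so
$B'=0$. Thus $I=\D A$ and $\mathfrak a$ is principal. A principal
ideal of finite codimension in $S$ is $S$ itself.
\end{proof}

\textbf{Remark.} The bound $\nu+e$ is attained for all values of $p_i$
and $n_{ij}$. Take linear functions $t_i$, and linear functions $s_i$
independent of $t_i$. The sum
$\sum_{i,j}s_i^{j-1}\varphi_{ij}^{(n_{ij})}(t_i)$ is normal and is
annihilated by $\prod X_i^{p_i}$. Note also that $\mathfrak a$
contains all forms of degree $\delta$. Hence $I(\J)$ is always
generated by its elements of order at most $p+\delta\le p+\nu+e$.
Completeness and inclusion of stocks are therefore decided by linear
algebra over $K$.

\medskip

Given several tuples $(\varphi_{ij})$, form the matrix $W$ which has
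one row $\big(\varphi_{ij}^{(s)}(t_i)\big)$, $0\le s\le n_{ij}$, for
each tuple. It has $\nu+p$ columns.

\begin{corollary}\label{det}
Let $\J$ be normal and complete, with $m\ge2$, and form $W$ from a
basis of $\Ker\J$. Then $W$ has rank $\nu+p-1$. Hence the coefficients
of $\J$ are, up to a common factor, the signed maximal minors of any
$\nu+p-1$ independent rows of $W$.
\end{corollary}

\begin{proof}
Enlarge $K$ to contain the entries of $W$. A nonzero null vector of
$W$ is an element $v\in\M$ of weight at most $0$ which vanishes on the
kernel. Since $\delta=0$, Lemma~\ref{solve} gives $v=A\J$ with
$A\in\T$. Let $k=\ord A$. Modulo $U$, the element $v$ is a combination
of the $X_i^b\J_i$ with $b<p_i$. So $\sigma(A)$ is congruent to a
multiple of $\xi_i^k$ modulo $\xi_i^{p_i}$, and it is divisible by
$\prod_i\xi_i^{\min(k,p_i)}$. It is not divisible by $\Pi$, so $k<p_i$
for some $i$. For $j\ne i$ a comparison of degrees gives
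$k+\min(k,p_j)\le k$. Hence $k=0$ and $v\in K\J$.
\end{proof}

For (\ref{two}) this is Darboux's determinant formula. For $m=3$ and
$p_i=1$ the matrix $W$ is square, and we obtain the following
description.

\begin{corollary}\label{third}
The Euler sums which are general solutions of strictly hyperbolic
equations of order three are, after normalization, exactly the
following. Choose $n_1,n_2,n_3\ge0$ and $\nu+3$ linearly independent
triples of functions of one variable. Choose a surface in
$\{\det W(t_1,t_2,t_3)=0\}$ on which the $t_i$ are pairwise
independent. As coefficients of the sum take a null vector of $W$ on
this surface whose three leading entries are nonzero.
\end{corollary}

\begin{proof}
By Theorem~\ref{kernel}, the sums in question are those with $m=3$,
$p_i=1$ and $\dim\Ker\J\ge\nu+3$. Their coefficients form a null
vector of the square matrix $W$, so $\det W=0$ on the image of
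$(t_1,t_2,t_3)$. Conversely, the construction puts $\nu+3$ independent
triples in the kernel.
\end{proof}

\section{Reduction of Euler sums}

The sum $\varphi(x)+\psi(y)$ has a kernel but plainly cannot be
shortened. The definitions of \cite{Ganzha} must therefore be extended
with some care.

\begin{definition}\label{red}
An Euler sum $\J$ is called
\begin{itemize}
\item \emph{order-reducible} if some Euler sum of smaller order, in
any variables and with any number of functions, has the same stock;
\item \emph{operator-reducible} if it is obtained by a non-invertible
substitution from a sum $\J'$ with $p_i'\le p_i$ for all $i$;
\item \emph{kernel-reducible} if its kernel contains a nonzero tuple
involving only one variable, that is, $\Ker\J_i\ne0$ for some $i$.
\end{itemize}
It is \emph{irreducible} if $\D\J_i=\M_i$ for all $i$.
\end{definition}

The next algorithm does for each summand what Algorithm $\mathbf{RMI}$
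of \cite{Ganzha} does. It uses differentiation in place of evaluation
at points, which lets us apply it in Section~4.

\begin{center}\textbf{Algorithm} $\mathbf{RS}$\end{center}

\emph{Stage A.} For each $i$, the elements
$\J_i,X_i\J_i,X_i^2\J_i,\dots$ span a finite-dimensional space over
$K$. Compute its basis $v_1,\dots,v_r$ in reduced echelon form. Each
$X_iv_a$ belongs to this space and has zeros in all pivot positions,
so it vanishes. Thus the $v_a$ have coefficients in $K_i$, and we may
view them as rows in $\R_i^{p_i}$.

\emph{Stage B.} By the Euclidean algorithm find a basis
$\psi_{i1},\dots,\psi_{iq}$ of the $\R_i$-module generated by these
rows. The derivatives $\psi_{ia}^{(s)}$ are linearly independent over
$K_i$, hence over $K$, and they span $\D\J_i$. Express $\J_i$ through
them.

\emph{Stage C.} Regard the $\psi_{ia}$ as new arbitrary functions and
apply Algorithm $\mathbf N$.

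The output $\J^0$ is normal and irreducible, and $\J$ is obtained from
it by an injective substitution. Hence $I(\J^0)=I(\J)$, and the stocks
coincide by (\ref{dual}). We now show that cancellation between
different variables allows no further reduction.

\begin{lemma}\label{separate}
If $I(\J')\subset I(\J)$, then $I(\J'_i)\subset I(\J_i)$ for every
$i$. If in addition $\J'$ is irreducible, then a unique substitution
takes $\J'$ to $\J$.
\end{lemma}

\begin{proof}
Let $B\J_i'=0$. Then $B\J'$ lies in $\bigoplus_{k\ne i}\M_k'$. The
field $X_k$ does not raise the order of derivatives in $\M'_k$, so
every element of $\M_k'$ is annihilated by a monic polynomial in $X_k$
over $K$. Removing the components of $B\J'$ one after another, we find
a product $A$ of such polynomials with $AB\J'=0$. By hypothesis
$AB\J=0$, and in particular $AB\J_i=0$.

The symbol of $A$ is not divisible by $\xi_i$. Therefore $A$ raises
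the order of every nonzero element of $\M_i$ by exactly $\ord A$, and
so it is injective on $\M_i$. Hence $B\J_i=0$.

If $\M_i'=\D\J_i'$, it follows that $\rho_i(B\J_i')=B\J_i$ is a
well-defined homomorphism. It is the only one taking $\J_i'$ to
$\J_i$.
\end{proof}

\begin{theorem}\label{unique}
Every Euler sum has the same stock as some normal irreducible sum. Let
$\J^0$ be any normal irreducible sum and $\J$ any Euler sum.
\begin{itemize}
\item[(a)] $Z(\J)\subset Z(\J^0)$ if and only if $\J$ is obtained from
$\J^0$ by a substitution. The stocks coincide if and only if this
substitution is injective. If they coincide and $\J$ is irreducible,
it is invertible.
\item[(b)] If the stocks coincide, the two sums involve the same
variables, and for each $i$ there is an injection $a\mapsto j(a)$ with
$n_{i,j(a)}\ge n^0_{ia}$. Thus $\J^0$ minimizes the numbers of
functions and all the individual orders at once.
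\item[(c)] If the stocks coincide and $\J$ is normal, then
$p_i=p_i^0$ and
$$
 \nu-\nu^0=\dim\Ker\J-\dim\Ker\J^0=\sum_i\dim\Ker\J_i .
$$
\end{itemize}
\end{theorem}

\begin{proof}
Existence is given by Algorithm $\mathbf{RS}$.

(a) The first claim follows from (\ref{dual}) and
Lemma~\ref{separate}. By the same two facts, the stocks coincide if
and only if $I(\J_i^0)=I(\J_i)$ for all $i$. This says that all
$\rho_i$ are injective. The image of $\rho_i$ is $\D\J_i$, which gives
the last claim.

(b) The equality $I(\J_i^0)=I(\J_i)$ shows that the variables are the
same. Fix $i$. The rows of the matrix $(R_{iaj})$ in (\ref{subst}) are
independent over $\R_i$. So any $h$ of them have nonzero entries in at
least $h$ columns. Hall's marriage theorem gives an injection with
$R_{i,a,j(a)}\ne0$. In $L_{ij}=\sum_aL_{ia}^0R_{iaj}$ the leading
terms cannot cancel, because the leading coefficients of the
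$L^0_{ia}$ are independent over $K_i$. Hence $n_{ij}$ is the maximum
of $n_{ia}^0+\ord R_{iaj}$ over the nonzero $R_{iaj}$, and (b)
follows.

(c) Normal sums with the same ideal $I$ have the same $p_i$ and the
same defect. Apply Theorem~\ref{kernel} to $\J$ and $\J^0$ and
subtract, to get the first equality. Doing the same for $\J_i$ and
$\J_i^0$, where $N(\J_i^0)=0$, shows that their orders differ by
$\dim\Ker\J_i$. Summing over $i$ finishes the proof.
\end{proof}

\begin{theorem}\label{equiv}
For a normal Euler sum the three kinds of reducibility in
Definition~\ref{red} are equivalent. They hold if and only if the sum
is not irreducible.
\end{theorem}

\begin{proof}
By Lemma~\ref{solve}, $\dim\Ker\J_i=\dim\M_i/\D\J_i$. So $\J$ is
kernel-reducible exactly when it is not irreducible. By
Theorem~\ref{unique}(b) it is order-reducible exactly when
$\nu>\nu^0$. By part (c) this is again kernel-reducibility.

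If $\J$ is not irreducible, the substitution taking $\J^0$ to $\J$ is
not surjective, and $p_i^0=p_i$. So $\J$ is operator-reducible. If
$\J$ is irreducible, every substitution producing it gives surjections
$\R_i^{p_i'}\to\R_i^{p_i}$. For $p_i'\le p_i$ their kernels have rank
zero, so the substitution is invertible.
\end{proof}

Normality is needed for the statement about the order. The irreducible
sum $\varphi_1(x)+\varphi_2'(x)+y\varphi_2(x)$ has the same stock as
$\psi_1(x)+y\psi_2(x)$.

\medskip

\textbf{Example.} Fix $n_1,n_2,n_3\ge0$. On the plane
$\sum_i(n_i+1)t_i=0$ consider
$$
 \J=\sum_{i=1}^3\res_{\tau=t_i}\frac{\varphi_i(\tau)}{Q(\tau)},
 \qquad Q(\tau)=\prod_{i=1}^3(\tau-t_i)^{n_i+1}.
$$
Here $Q=\tau^{\nu+3}(1+O(\tau^{-2}))$ at infinity. By the residue
theorem, the kernel contains the $\nu+3$ triples
$\varphi_1=\varphi_2=\varphi_3=\tau^k$ with $k=0,\dots,\nu+1$ and
$k=\nu+3$. So $\J$ is the general solution of an equation of order
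three. On a line $t_i=c\ne0$, the coefficient of $\varphi_i^{(s)}$ has
a pole of order exactly $n_i+n_j+1-s$ at $t_j=c$, $j\ne i$. These
coefficients are thus linearly independent on the line, and
$\Ker\J_i=0$. By Theorem~\ref{unique}, no Euler sum with a smaller
order in any of the three variables gives the general solution of this
equation.

\section{Nonlinear Euler expressions}

\begin{definition}
A \emph{nonlinear Euler expression} is a formula
$$
 u=F[\varphi]=F\big(x,y,\varphi_{ij}^{(s)}(t_i)\big),\qquad 0\le s\le n_{ij},
$$
where $F$ is holomorphic on a domain and depends on each
$\varphi_{ij}^{(n_{ij})}$. The numbers $\nu$, $p$, $e$ are defined as
before.
\end{definition}

We treat $x,y,\varphi_{ij}^{(s)}$ as coordinates on the space of jets.
Each function and each open set involves finitely many of them. From
now on $\partial_x,\partial_y$ are total derivatives, and $K$ is the
field of meromorphic functions on a connected open set of jets. The
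coefficients of $X_i,Y_i$ still depend only on $(x,y)$. If $X_if=0$,
then locally $f$ is a function of $t_i$ and the $\varphi_{ij}^{(s)}$
alone. Indeed, if $f$ involved a function of another variable, then
$X_if$ would contain a higher derivative of that function.

Let $d=\sum d_i$ be the differential with $x,y$ fixed, where $d_i$
acts on the coordinates $\varphi_{ij}^{(s)}$. These differentials
commute with total derivatives. Identifying the letters of Section~2
with the forms $d\varphi_{ij}^{(s)}$, we see that $dF=\sum d_iF$ is an
Euler sum over $K$. Proposition~\ref{count}, Lemma~\ref{separate} and
the algebraic steps of both algorithms use only that $K$ has two
commuting derivations, so they apply to $dF$. We call $F$ normal or
irreducible if $dF$ is, and we take $N$, $\delta$, $I$ from $dF$. In
both cases $N$ is finite, since Algorithm $\mathbf N$ deletes no
function from an irreducible sum.

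Let $j^kF$ be the map whose components are $x$, $y$ and the total
derivatives of $F$ of order at most $k$. Its generic rank is
$2+\dim\D_k\,dF$. Near a generic jet it is therefore a submersion onto
a submanifold $\Sigma_k$ of codimension $\dim(I\cap\D_k)$ in the space
of $k$-jets of $u$.

\begin{lemma}\label{nsolve}
Let $N<\infty$. There are $N$ coordinates $w$ among the
$\varphi_{ij}^{(s)}$ and an integer $l$ such that, near a generic jet
and for $u=F[\varphi]$,
\begin{equation}\label{nfrob}
 \varphi_{ij}=\Phi_{ij}(w,j^lu),\qquad
 \partial_xw=C_x(w,j^lu),\qquad\partial_yw=C_y(w,j^lu).
\end{equation}
Conversely, let $k$ be large. Whenever $j^ku\in\Sigma_k$ and $w$ is
near its given value, the system for $w$ is compatible, and by virtue
of it
$$
 X_i\Phi_{ij}=0,\qquad F[\Phi]=u,\qquad w[\Phi]=w .
$$
\end{lemma}

\begin{proof}
Choose $w$ so that $dw$ is a basis of $\M$ modulo $\D\,dF$. For some
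$l$, the differentials of $\varphi_{ij}$, $\partial_xw$, $\partial_yw$
lie in the span of $dw$ and $\D_l\,dF$. The rank theorem then gives
(\ref{nfrob}).

Now treat $w$ and the jets of $u$ as independent, and eliminate
derivatives of $w$ by (\ref{nfrob}). The compatibility condition and
the three displayed identities become finitely many relations between
$w$ and $j^ku$, for some $k$. They hold on the image of $(w,j^kF)$.
Since the $dw$ are independent modulo $\D\,dF$, this image is open in
$\mathbb C^N\times\Sigma_k$.
\end{proof}

\begin{theorem}\label{ncount}
Let $F$ be normal. Near a generic jet, the tuples $\varphi$ which give
one and the same function $u$ depend on exactly $N=\nu+e-\delta$
parameters. The functions $F[\varphi]$ satisfy no common differential
equation of order less than $p$. They satisfy an equation of order $p$
if and only if $N=\nu+e$. In that case $\Sigma_p$ is a hypersurface
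$E=0$, and $F$ is the general solution of $E=0$: for large $k$, every
solution whose $k$-jet is close to the given one has the form
$F[\varphi]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{nsolve} and the Frobenius theorem, each $u$ with
$j^ku\in\Sigma_k$ equals $F[\varphi]$ for exactly one nearby $\varphi$
with a prescribed initial value of $w$. With Proposition~\ref{count}
this proves the first claim. The same Proposition shows that
$\Sigma_k$ is open for $k<p$. It also shows that $\Sigma_p$ has
codimension one if $\delta=0$ and is open otherwise.

Let $\delta=0$, and let $E$ be a defining function of $\Sigma_p$ with
nonzero differential. Since $\Sigma_p$ projects submersively to the
$(p-1)$-jets, the symbol of $E$ is nonzero. Hence the total
derivatives of $E$ of order at most $k-p$ have independent
differentials. They define a manifold of codimension
$\binom{k-p+2}2=\dim(I\cap\D_k)$ which contains $\Sigma_k$, and so
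coincides with it locally. Thus the nearby solutions of $E=0$ satisfy
$j^ku\in\Sigma_k$.
\end{proof}

For (\ref{liouville}) we have $\nu+e=3$. The three parameters are
those of a M\"obius transformation applied to $\varphi$ and $-\psi$.

\begin{definition}
Two expressions $F$ and $G$ are \emph{equivalent} if, for every $k$,
the maps $j^kF$ and $j^kG$ send some nonempty open sets submersively
onto the same manifold. A \emph{substitution} in $G[\psi]$ is a
replacement $\psi_{ia}=R_{ia}(t_i,\varphi_{ij}^{(s)})$, where $R_{ia}$
involves only functions of $t_i$. Its result is written $G[R]$.
\end{definition}

Equivalent expressions locally satisfy the same differential
equations. By Lemma~\ref{nsolve}, this is the local form of equality
of stocks.

\begin{proposition}\label{nfactor}
If $G$ is irreducible and $F$ is equivalent to $G$, then $F=G[R]$ on
some open set, for some substitution $R$.
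\end{proposition}

\begin{proof}
Apply Lemma~\ref{nsolve} to $G$, with $k$ large. By equivalence we can
choose the generic jet so that $j^kF$ maps a nonempty open set $V$
into the manifold $\Sigma_k$ of $G$. Let $\widetilde V$ be the product
of $V$ and a small polydisc with coordinates $w$. Extend the total
derivatives to $\widetilde V$ by $\partial_xw=C_x(w,j^lF)$,
$\partial_yw=C_y(w,j^lF)$. By the Lemma they commute, and the
functions $\Psi_{ia}=\Phi_{ia}(w,j^lF)$ satisfy
\begin{equation}\label{cover}
 X_i\Psi_{ia}=0,\qquad G[\Psi]=F,\qquad w[\Psi]=w .
\end{equation}
It remains to eliminate $w$.

Work over the field of meromorphic functions on $\widetilde V$. Let
$\M$ be the span of the $d\varphi_{ij}^{(s)}$, and put
$\widetilde\M=\M\oplus\langle dw\rangle$. Let $\M'$ be the module on
the letters $\psi_{ia}^{(s)}$, and let $\J'\in\M'$ be $dG$ with $\Psi$
inserted in its coefficients. The equalities
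$$
 \M_i'=\D\J_i',\qquad \M'=\D\J'+\langle w\rangle
$$
hold for $dG$, where they are expressed by finitely many relations.
For large $k$ the coefficients of these relations are, by
(\ref{nfrob}), holomorphic functions of $(w,j^ku)$ near the chosen
jet. So both equalities hold for $\J'$ as well.

By (\ref{cover}), the rule $\psi_{ia}\mapsto d\Psi_{ia}$ defines a
homomorphism $\iota:\M'\to\widetilde\M$ with $\iota(\J')=dF$ and
$\iota(w)=dw$. Hence $I(\J')\subset I(dF)$. Lemma~\ref{separate} gives
a second homomorphism $\rho:\M'\to\M$ with $\rho(\J')=dF$. The
difference $\iota-\rho$ vanishes on $\D\J'$. Its image $\Gamma$ is
therefore a submodule with basis $dw-\rho(w)$, and
$\widetilde\M=\M\oplus\Gamma$.

We claim that the Pfaffian system $\Gamma$ is integrable. The map
$$
 \Gamma\longrightarrow\Lambda^2(\widetilde\M/\Gamma)\cong\Lambda^2\M,
 \qquad\gamma\longmapsto d\gamma,
$$
is linear over functions and commutes with total derivatives. So its
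image is a finite-dimensional submodule of
$\Lambda^2\M\subset\M\otimes\M$. Choose a vector field $Y$ in the
plane with all $Yt_i\ne0$. For each pair of functions, write
$d\varphi_{ij}^{(s)}\otimes d\varphi_{i'j'}^{(s')}$ as
$\lambda^s\mu^{s'}$. On terms of top degree, $Y$ acts as
multiplication by the nonzero form $(Yt_i)\lambda+(Yt_{i'})\mu$. It
thus raises the degree of every nonzero element. Hence a
finite-dimensional submodule is zero, and the claim follows.

By the Frobenius theorem, near a generic point
$\Gamma=\langle dc\rangle$ with $c=(c_1,\dots,c_N)$ and
$\partial c/\partial w$ invertible. Since $\Gamma$ is a submodule,
$\partial_xc$ and $\partial_yc$ are functions of $x,y,c$. They form a
compatible system, because the total derivatives commute. Replacing
$c$ by first integrals of this system, we may assume
$\partial_xc=\partial_yc=0$. A level set of $c$ is then a graph over
an open subset of $V$, and the total derivatives are tangent to it.
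Let $R_{ia}$ be the restriction of $\Psi_{ia}$ to this graph. By
(\ref{cover}), $X_iR_{ia}=0$ and $G[R]=F$.
\end{proof}

For the rest of the paper all expressions have one function
$\varphi_i$ of each of their variables, so they are normal.

\begin{definition}\label{nred}
An expression $F$ is called
\begin{itemize}
\item \emph{order-reducible} if it is equivalent to an expression of
smaller order;
\item \emph{operator-reducible} if $F=G[R]$ on an open set, with some
$R_i$ of positive order;
\item \emph{kernel-reducible} if, for all $\varphi$ with jets in some
open set, one function $\varphi_i$ can be deformed with nonzero
velocity while $u$ and the other functions stay fixed.
\end{itemize}
\end{definition}

The existence statement below is close to Cartan's theorem on Monge
equations \cite{Cartan}. It is also an analytic counterpart of the
differential L\"uroth theorem \cite{Ritt}.

\begin{theorem}\label{nmain}
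Near a generic jet every expression can be written as $F=G[R]$ with
$G$ irreducible and equivalent to $F$. Any two equivalent irreducible
expressions are related, on an open set, by a point change
$\psi_i=g_i(t_i,\varphi_i)$. The three kinds of reducibility in
Definition~\ref{nred} are equivalent, and they hold if and only if $F$
is not irreducible.
\end{theorem}

\begin{proof}
We begin with an observation. If $R_i$ depends on $\varphi_i$ and has
order $r$, then
\begin{equation}\label{coords}
 t_i,\ \varphi_i,\dots,\varphi_i^{(r-1)},\ R_i,\ D_iR_i,\ D_i^2R_i,\dots
\end{equation}
are coordinates near a generic jet of $\varphi_i$. So if every $R_i$
depends on $\varphi_i$, then $G[R]$ is equivalent to $G$, and orders
add under the substitution.

\emph{Existence.} Fix $i$, and omit it from $\varphi_i$, $X_i$, $Y_i$.
By Algorithm $\mathbf{RS}$ we have $\D\,d_iF=\D\omega$, where
$$
 \omega=d\varphi^{(r)}+\sum_{s<r}c_s\,d\varphi^{(s)},\qquad c_s\in K_i .
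$$
Put $\omega_a=Y^a\omega$,
$W_l=\langle\omega_0,\dots,\omega_l\rangle$ and
$\Theta=\langle d\varphi,\dots,d\varphi^{(r-1)}\rangle$. The
$\omega_a$ form a basis of $\M_i$ modulo $\Theta$. Let $r+h$ be the
order of $F$ in $\varphi$.

For large $l$ the forms $d_i(Y^aX^bF)$ with $a\le l-h$ span $W_l$.
Indeed, they lie in $W_l$, their span contains $W_h$ once $l$ is
large, and $d_i(Y^aF)$ has order exactly $r+h+a$. The coefficients of
$\omega_a$ lie in $K_i$, so $d\omega_a=d_i\omega_a$. Hence
\begin{equation}\label{integrable}
 d\omega_a\equiv0\pmod{W_l},\qquad a\le l,
\end{equation}
for large $l$, the congruence being taken in the exterior algebra.

From the form of $\omega$ we get
$$
 d\omega=\beta+\sum_{a=0}^b\alpha_a\wedge\omega_a,\qquad
 \beta\in\Lambda^2\Theta,\quad\alpha_a\in\Theta .
$$
By (\ref{integrable}), $\beta=0$. Suppose that $b\ge1$ and
$\alpha_b\ne0$. The Leibniz rule gives
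$$
 d\omega_l=Y^ld\omega\equiv\alpha_b\wedge\omega_{b+l}\not\equiv0
 \pmod{W_{b+l-1}} .
$$
Since $W_l\subset W_{b+l-1}$, this contradicts (\ref{integrable}).
Thus $d\omega=\alpha_0\wedge\omega$. By the Frobenius theorem,
$\omega$ is proportional to $dR_i$ for some function
$R_i(t_i,\varphi,\dots,\varphi^{(r)})$.

Since $d_iF\in W_h$, in the coordinates (\ref{coords}) the function
$F$ does not depend on $\varphi,\dots,\varphi^{(r-1)}$. Doing this for
all $i$ gives $F=G[R]$. The equalities $\D\,d_iF=\D\,dR_i$ say that
$G$ is irreducible.

\emph{Equivalence of the definitions.} If $F$ is not irreducible, some
$R_i$ above has positive order, so $F$ is operator-reducible. An
operator-reducible expression is order-reducible by the opening
observation. It is also kernel-reducible: one can vary $\varphi_i$
among the solutions of the ordinary differential equation
$R_i[\varphi_i]=\psi_i$.

Now let $F$ be irreducible. Then $d\varphi_i=B\,d_iF$ for some
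$B\in\D$. The velocity of a deformation of $\varphi_i$ alone which
preserves $u$ is annihilated by $d_iF$. At a generic jet it is
therefore zero, so $F$ is not kernel-reducible. Next let $G$ be
equivalent to $F$. Proposition~\ref{nfactor} gives $G=F[R]$, so every
variable of $G$ is a variable of $F$. By Proposition~\ref{count} the
rank of $j^kF$ is $pk+O(1)$, so both expressions have the same number
of variables. Hence each $R_i$ depends on its arbitrary function, and
the order of $G$ in each variable is at least that of $F$. Thus $F$ is
not order-reducible.

\emph{Uniqueness.} If $G$ in the last paragraph is irreducible too,
then it is not operator-reducible. So all $R_i$ have order zero.
\end{proof}

\textbf{Remark.} Theorem~\ref{ncount} and Proposition~\ref{nfactor}
allow any number of functions of each variable. The existence of an
irreducible form of a nonlinear expression is proved here only for one
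function of each variable.

\end{document}
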